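# Singular 1-Laplace equations by direct minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Cicco, Giachetti, Oliva and Petitta solved the Dirichlet problem for $-\Delta_1u=h(u)f$, where $h$ is continuous, not necessarily monotone, and possibly singular at $0$. Their proof first develops a theory of singular $p$-Laplace problems and then lets $p\to1$. We give a one-page existence proof with no approximating problems: we minimize one functional, make two variations, and apply the Hahn–Banach theorem. The same proof covers vanishing data, Marcinkiewicz data and general right-hand sides $F(x,u)$ with arbitrary growth at $0$. The regularity and uniqueness statements follow in a few lines, as does a necessary and sufficient condition for the existence of a bounded solution.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded open set with Lipschitz boundary. We study

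$$
-\operatorname{div}\frac{Du}{|Du|}=F(x,u)\ \text{ in }\Omega,\qquad u\ge0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}
$$

Throughout, $F:\Omega\times[0,\infty)\to[0,\infty]$ is measurable in $x$ and continuous in $s$ as a map into $[0,\infty]$, and $0\cdot\infty=0$. The main case is $F(x,s)=h(s)f(x)$, where $0\le f\in L^1(\Omega)$ and $h:[0,\infty)\to[0,\infty]$ is continuous and finite on $(0,\infty)$.

We write $P(E)$ for the perimeter of $E$ in $\mathbb R^N$, and $\mathcal S_1=(N\omega_N^{1/N})^{-1}$ for the isoperimetric constant. The pairing $(z,Du)$ and the normal trace $[z,\nu]$ are those of Anzellotti, recalled in Section 2.

**Definition** ([8, Definition 3.1]). A *solution* of (P) is a nonnegative $u\in BV_{\rm loc}(\Omega)\cap L^\infty(\Omega)$ with $F(\cdot,u)\in L^1_{\rm loc}(\Omega)$ for which there is a vector field $z$, with $\|z\|_\infty\le1$ and $\operatorname{div}z$ a finite measure, such that:

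- **(S1)** $-\operatorname{div}z=F(\cdot,u)$ in $\mathcal D'(\Omega)$;
- **(S2)** $(z,Du)=|Du|$ as measures in $\Omega$;
- **(S3)** for $\mathcal H^{N-1}$-a.e. $x\in\partial\Omega$, either $[z,\nu](x)=-1$, or the mean of $u$ over $\Omega\cap B(x,\varepsilon)$ tends to $0$ as $\varepsilon\to0$.

The main theorem of [8] is part (i) of the following statement. Parts (ii) and (iii) are its companions.

**Theorem A** ([8, Theorems 3.3–3.5]). *Let $F=h(s)f(x)$. Assume that $h(0)\neq0$, that $h(s)\le cs^{-\gamma}$ near $0$ for some $c,\gamma>0$, and that $h(\infty):=\lim_{s\to\infty}h(s)$ exists and is finite. Let $0<f\in L^N(\Omega)$ satisfy $\mathcal S_1h(\infty)\|f\|_N<1$. Put $\sigma=\max(1,\gamma)$.*

*(i) Problem (P) has a solution $u$.*

*(ii) This solution has $u^\sigma\in BV(\Omega)$ and $\operatorname{div}z\in L^1(\Omega)$, and $-\int_\Omega v\operatorname{div}z=\int_\Omega h(u)fv$ for all $v\in BV(\Omega)\cap L^\infty(\Omega)$. If $h(0)=\infty$, then $u>0$ a.e. If $\mathcal S_1\|f\|_N\sup h<1$, then $u=0$.*

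*(iii) If $h$ is strictly decreasing, there is only one solution with $u^\sigma\in BV(\Omega)$.*

### Previous work

The case $h(s)=s^{-\gamma}$ with $\gamma\le1$ is due to De Cicco, Giachetti and Segura de León [9].

The proof of Theorem A in [8] solves truncated $p$-Laplace problems by Schauder's theorem, and removes the truncation using a.e. convergence of gradients. It then proves estimates uniform in $p$ and lets $p\to1$. Condition (S2) is obtained first for $u^\sigma$ and transferred to $u$ by a chain rule for pairings. Separate arguments give $\operatorname{div}z\in L^1$ and (S3). The proof is then adapted to $f\ge0$, to $f\in L^{N,\infty}$, and to general $F$.

Latorre, Oliva, Petitta and Segura de León [12] treated $L^1$ data and unbounded solutions. Martínez Aparicio, Oliva and Petitta [13] proved that $u$ itself lies in $BV(\Omega)$, which [8] had left open, and gave sharp summability conditions for finite energy. In the setting of Theorem A, they take existence from [8]. The same authors developed a monotone iteration method, under monotonicity conditions on $F$, and applied it to singular concave–convex problems [14]. Such problems had been studied variationally in [15] for $\gamma<1$ and $f=1$. The recent papers [7, 10] also obtain their solutions as limits of $p$-Laplace solutions. I know of no earlier proof of Theorem A that avoids this approximation.

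### What is new

The main contribution is the proof, in Section 3, of the following theorem. It implies Theorem A(i) at once.

**Theorem 1.** *Suppose that for some $M>0$:*

- **(H1)** *$F_\delta(x):=\sup_{\delta\le s\le M}F(x,s)$ is integrable on $\Omega$ for every $\delta\in(0,M]$;*
- **(H2)** *$\int_EF(x,M)\,dx\le P(E)$ for every measurable $E\subset\Omega$.*

*Then (P) has a solution $u\in BV(\Omega)$ with $0\le u\le M$ and $\int_\Omega F(x,u)\le P(\Omega)$.*

The idea is that the natural energy of (P) is finite on positive constants, however strong the singularity, because a jump at the boundary costs only perimeter. So the energy can be minimized directly. For $p>1$, by contrast, the corresponding energy can be identically $+\infty$ on $W^{1,p}_0(\Omega)$.

For $F=h(s)f(x)$ the result is sharp. For $f\not\equiv0$, define the weighted Cheeger constant

$$
\lambda(f)=\inf\Big\{P(E)\Big/\int_Ef\ :\ E\subset\Omega,\ \int_Ef>0\Big\}\in[0,\infty).
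$$

**Theorem 2.** *Let $F=h(s)f(x)$ with $0\le f\in L^1(\Omega)$ and $f\not\equiv0$. No growth condition is imposed on $h$ at $0$ or at $\infty$.*

*(a) Problem (P) has a solution if and only if $h(M)\le\lambda(f)$ for some $M\in[0,\infty)$.*

*(b) Every solution has $u\in BV(\Omega)$ and $h(u)f\in L^1(\Omega)$. If $h(0)=\infty$, then $u>0$ a.e. on $\{f>0\}$. If $\sup h<\lambda(f)$, then $u=0$.*

*(c) If $h$ is strictly decreasing, any two solutions agree a.e. on $\{f>0\}$.*

Solutions are bounded by definition, so (a) is a criterion for bounded solutions. To my knowledge, this criterion and Theorem 1 are new in this generality. The $BV$ regularity in (b) is essentially that of [13], and we include a short proof. Section 5 derives the extensions of Theorem A given in [8]. The auxiliary $p$-Laplace theory of [8] is neither used nor reproved.

The individual devices are classical. Truncation above a supersolution is as in [16, Chapter I]. One-sided variations with Fatou's lemma are familiar from singular semilinear problems [17], and [5] treats strong singularities variationally for the Laplacian. The duality step is the usual description of the subdifferential of the total variation [2, 11].

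## 2. Three standard facts

Let $X=BV(\Omega)\cap L^\infty(\Omega)$ and $X_+=\{v\in X:v\ge0\}$. Write $v\wedge k=\min(v,k)$, and put

$$
V(v)=|Dv|(\Omega)+\int_{\partial\Omega}|v|\,d\mathcal H^{N-1}.
$$

**Traces and compactness** [1, Theorems 3.23 and 3.87, Corollary 3.89]. At $\mathcal H^{N-1}$-a.e. $x\in\partial\Omega$, the trace of $v\in X$ is the limit of its means over $\Omega\cap B(x,\varepsilon)$. The number $V(v)$ is the total variation in $\mathbb R^N$ of $v$ extended by zero. Thus $V$ is a norm, it is lower semicontinuous under $L^1$ convergence, and $V(\chi_E)=P(E)$. A uniformly bounded sequence on which $V$ is bounded has a subsequence converging, a.e. and in $L^1$, to an element of $X$.

**Coarea formula** [1, Theorem 3.40]. For $v\in X_+$ we have $V(v)=\int_0^\infty P(\{v>t\})\,dt$.

Splitting this integral at a level $k>0$ gives

$$
V\big(v\wedge k+a(v-k)^+\big)=V(v\wedge k)+a\,V\big((v-k)^+\big)\qquad(a>0). \tag{1}
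$$

For measurable $g\ge0$ we have $\int_\Omega gv=\int_0^\infty\int_{\{v>t\}}g\,dx\,dt$. Hence

$$
\int_Eg\le P(E)\ \text{ for all }E\subset\Omega\quad\Longrightarrow\quad\int_\Omega gv\le V(v)\ \text{ for all }v\in X_+. \tag{2}
$$

**Green's formula** [3, Section 1]. Let $\|z\|_\infty\le1$ and $-\operatorname{div}z=g\in L^1(\Omega)$. For bounded $v\in BV_{\rm loc}(\Omega)$, the pairing is defined by

$$
\langle(z,Dv),\eta\rangle=\int_\Omega gv\eta-\int_\Omega v\,z\cdot\nabla\eta\qquad(\eta\in C^1_c(\Omega)).
$$

The normal trace satisfies $|[z,\nu]|\le1$. For $v\in X$, the pairing is a measure with $|(z,Dv)|\le|Dv|$, and

$$
\int_\Omega gv=(z,Dv)(\Omega)-\int_{\partial\Omega}v\,[z,\nu]\,d\mathcal H^{N-1}. \tag{3}
$$

## 3. Existence

### Proof of Theorem 1

The solution we construct will satisfy $u\le M$, so we may replace $F(x,s)$ by $F(x,s\wedge M)$. Define $J:X_+\to(-\infty,+\infty]$ by

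$$
J(v)=V(v)+\int_\Omega\int_{v(x)}^MF(x,s)\,ds\,dx .
$$

On the constant function $M$ it is finite: $J(M)=MP(\Omega)$.

**Step 1: a minimizer.** By (1), (H2) and (2),

$$
J(v)=J(v\wedge M)+V\big((v-M)^+\big)-\int_\Omega F(x,M)(v-M)^+\ \ge\ J(v\wedge M)\ \ge\ V(v\wedge M).
$$

So there is a minimizing sequence with values in $[0,M]$ on which $V$ is bounded. A subsequence converges, a.e. and in $L^1$, to some $u\in X_+$ with $u\le M$. For a.e. $x$, the map $r\mapsto\int_r^MF(x,s)\,ds$ is continuous from $[0,M]$ to $[0,\infty]$. By Fatou's lemma and the lower semicontinuity of $V$, the function $u$ minimizes $J$ on $X_+$.

Since $J(u)$ is finite, we can rewrite $J(u)\le J(v)$ as

$$
\int_\Omega\int_{u(x)}^{v(x)}F(x,s)\,ds\,dx\le V(v)-V(u)\qquad(v\in X_+). \tag{4}
$$

Put $g=F(\cdot,u)$.

**Step 2: vary upwards.** Take $v=u+t\varphi$ in (4), with $\varphi\in X_+$ and $t>0$. The triangle inequality for $V$ gives

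$$
\int_\Omega\Big(\frac1t\int_u^{u+t\varphi}F(x,s)\,ds\Big)dx\le V(\varphi).
$$

The expression in parentheses is nonnegative. As $t\downarrow0$ it tends a.e. to $g\varphi$, including at points where $g=\infty$. By Fatou's lemma,

$$
\int_\Omega g\varphi\le V(\varphi)\qquad(\varphi\in X_+). \tag{5}
$$

The choice $\varphi=1$ gives $\int_\Omega g\le P(\Omega)$.

**Step 3: vary downwards.** Fix $\delta\in(0,M)$ and put $w=(u-\delta)^+$. For $0<t<1$, take

$$
v=u-tw=u\wedge\delta+(1-t)w .
$$

By (1), $V(v)-V(u)=-tV(w)$. So (4) gives

$$
V(w)\le\int_\Omega\Big(\frac1t\int_{u-tw}^uF(x,s)\,ds\Big)dx .
$$

Where $w>0$ we have $u-tw\ge\delta$. The expression in parentheses therefore lies between $0$ and $MF_\delta$, which is integrable by (H1). Dominated convergence as $t\downarrow0$ gives $V(w)\le\int_\Omega gw\le\int_\Omega gu$. As $\delta\downarrow0$ we have $w\to u$ uniformly, and lower semicontinuity yields

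$$
V(u)\le\int_\Omega gu. \tag{6}
$$

**Step 4: the vector field.** For $\varphi\in C_c^1(\Omega)$, inequality (5) applied to $|\varphi|$ gives $|\int_\Omega g\varphi|\le\int_\Omega|\nabla\varphi|$. Hence $\nabla\varphi\mapsto\int_\Omega g\varphi$ is a well-defined linear functional of norm at most $1$ on a subspace of $L^1(\Omega;\mathbb R^N)$. By the Hahn–Banach theorem there is $z\in L^\infty(\Omega;\mathbb R^N)$ with $\|z\|_\infty\le1$ and

$$
\int_\Omega z\cdot\nabla\varphi=\int_\Omega g\varphi\qquad(\varphi\in C^1_c(\Omega)).
$$

This is (S1), with $\operatorname{div}z\in L^1(\Omega)$. By Green's formula (3), inequality (6) now reads

$$
\big(|Du|-(z,Du)\big)(\Omega)+\int_{\partial\Omega}u\,\big(1+[z,\nu]\big)\,d\mathcal H^{N-1}\le0 .
$$

The measure in the first term and the integrand in the second are nonnegative, so both vanish. These are (S2) and (S3). ∎

### Proof of Theorem A(i)

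For $E\subset\Omega$ with $|E|>0$, the Hölder and isoperimetric inequalities give

$$
\int_Ef\le\|f\|_N|E|^{1-1/N}\le\mathcal S_1\|f\|_N\,P(E). \tag{7}
$$

Choose $M>0$ so large that $\mathcal S_1h(M)\|f\|_N\le1$. Then (H2) holds. Condition (H1) holds because $h$ is bounded on each interval $[\delta,M]$. Apply Theorem 1. ∎

## 4. Regularity, uniqueness and necessity

Every solution satisfies (5) and (6), however it was obtained.

**Lemma 3.** *Let $u$ be a solution of (P), and put $g=F(\cdot,u)$. Then $g\in L^1(\Omega)$, $u\in X_+$, $u(1+[z,\nu])=0$ a.e. on $\partial\Omega$, and*

$$
\int_\Omega g\varphi\le V(\varphi)\quad(\varphi\in X),\qquad\int_\Omega gu=V(u). \tag{8}
$$

*Proof.* Since $\operatorname{div}z$ is a finite measure, (S1) gives $g\in L^1(\Omega)$.

Choose $\eta_n\in C_c^1(\Omega)$ with $0\le\eta_n\le1$, $\eta_n\to1$ pointwise, and $\int_\Omega|\nabla\eta_n|\le C$. For instance, mollify the indicator of $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>2/n\}$ at scale $1/n$. Its gradient is $O(n)$ and is supported in a boundary strip of measure $O(1/n)$.

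By (S2) and the definition of the pairing,

$$
\int_\Omega\eta_n\,d|Du|=\int_\Omega gu\eta_n-\int_\Omega u\,z\cdot\nabla\eta_n\le\|u\|_\infty\big(\|g\|_1+C\big).
$$

Fatou's lemma gives $u\in BV(\Omega)$. Condition (S3) now says that $u(1+[z,\nu])=0$ on $\partial\Omega$, and (8) follows from (3). ∎

### Proof of Theorem 2

(a) Suppose $h(M)\le\lambda(f)$. If $M>0$, apply Theorem 1. If $M=0$, take $u=0$ and $g=h(0)f\in L^1(\Omega)$. Then (5) holds by (2), and (6) is trivial, so Step 4 shows that $u=0$ is a solution.

Conversely, let $u$ be a solution, and let $M$ minimize $h$ on $[0,\|u\|_\infty]$. By (8), $h(M)\int_Ef\le\int_Eg\le P(E)$ for every $E\subset\Omega$ of finite perimeter. Hence $h(M)\le\lambda(f)$.

(b) The first assertion is in Lemma 3. If $h(0)=\infty$, the integrable function $g$ is infinite on $\{u=0,\ f>0\}$, so this set is null. If $\sup h<\lambda(f)$, then (8) and (2) give

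$$
V(u)=\int_\Omega h(u)fu\le\frac{\sup h}{\lambda(f)}\,V(u),
$$

so $u=0$.

(c) Let $u_1,u_2$ be solutions, and put $g_i=h(u_i)f$. By (8),

$$
\int_\Omega(g_1-g_2)(u_1-u_2)=\Big(V(u_1)-\int_\Omega g_2u_1\Big)+\Big(V(u_2)-\int_\Omega g_1u_2\Big)\ge0 .
$$

The integrand on the left is nonpositive, and it is negative where $f>0$ and $u_1\ne u_2$. That set is therefore null. ∎

### Proof of Theorem A(ii) and (iii)

Since $u\in X_+$ and $s\mapsto s^\sigma$ is Lipschitz on bounded intervals, $u^\sigma\in BV(\Omega)$. The integral identity holds because $-\operatorname{div}z=h(u)f$ in $L^1(\Omega)$. By (7), $\lambda(f)\ge(\mathcal S_1\|f\|_N)^{-1}$, so the remaining assertions are cases of Theorem 2(b) and (c). ∎

## 5. Vanishing data, Marcinkiewicz data and general right-hand sides

Theorems 6.4, 7.1 and 8.6 of [8] extend Theorem A to $f\ge0$, to $f\in L^{N,\infty}(\Omega)$, and to $0\le F(x,s)\le h(s)f(x)$ with no growth condition at $0$. None of these needs a new existence proof.

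**Existence.** Estimate (7) does not use $f>0$. For $N\ge2$, let $f^*$ be the decreasing rearrangement of $f$, and put

$$
\|f\|_{N,\infty}=\sup_{t>0}t^{1/N}f^*(t),\qquad\tilde{\mathcal S}_1=\big((N-1)\omega_N^{1/N}\big)^{-1}.
$$

Then

$$
\int_Ef\le\int_0^{|E|}f^*\le\frac N{N-1}\|f\|_{N,\infty}|E|^{1-1/N}\le\tilde{\mathcal S}_1\|f\|_{N,\infty}P(E). \tag{9}
$$

Suppose that $F\le h(s)f(x)$, and that either $\mathcal S_1h(\infty)\|f\|_N<1$ or $\tilde{\mathcal S}_1h(\infty)\|f\|_{N,\infty}<1$. By (7) or (9), conditions (H1) and (H2) hold for large $M$, and Theorem 1 gives a solution.

The proof of Theorem 2(b) also applies to such $F$. It shows that $u>0$ a.e. on $\{F(\cdot,0)=\infty\}$, and that $u=0$ if $\tilde{\mathcal S}_1\|f\|_{N,\infty}\sup h<1$.

**The variant definition in [8].** For singular problems with $f\ge0$, Definitions 6.1 and 8.5 of [8] ask only that $\operatorname{div}z$ be locally a finite measure. They keep (S2), and replace (S1) and (S3) by

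$$
\chi_{\{u>0\}}\in BV_{\rm loc}(\Omega),\qquad-\chi^*_{\{u>0\}}\operatorname{div}z=F(\cdot,u), \tag{10}
$$

$$
\beta(u)\in BV(\Omega),\qquad\beta(u)+[\beta(u)z,\nu]=0\ \text{ on }\partial\Omega. \tag{11}
$$

Here $\chi^*$ is the precise representative, and $\beta$ is $s^\sigma$ or another function in $C^1([0,\infty))$ with $\beta(0)=0$. We check that our solutions have these properties too.

For (11), note that $\beta(u)\in X$ and that its trace vanishes wherever the trace of $u$ does. Now use Lemma 3 and the product rule $[vz,\nu]=v[z,\nu]$. This rule holds for $v\in X$ and bounded $z$ whose divergence is a finite measure [6, Lemma 5.6]; see also [4].

For (10), the coarea formula and (8) give

$$
\int_0^\infty\Big(P(\{u>t\})-\int_{\{u>t\}}g\Big)dt=0,
$$

with a nonnegative integrand. Hence $P(\{u>t\})=\int_{\{u>t\}}g\le P(\Omega)$ for a.e. $t>0$. Letting $t\downarrow0$ along such levels gives $P(\{u>0\})\le P(\Omega)$, so in fact $\chi_{\{u>0\}}\in BV(\Omega)$.

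Since $\operatorname{div}z\in L^1(\Omega)$, we have $-\chi^*_{\{u>0\}}\operatorname{div}z=g\chi_{\{u>0\}}$. In the singular case, $F(x,0)\in\{0,\infty\}$ for a.e. $x$; this includes $F=h(s)f(x)$ with $h(0)=\infty$. Integrability of $g$ then forces $g=0$ a.e. on $\{u=0\}$, and (10) follows.

Outside the singular case the equation must be read as (S1), as is done at the start of [8, Section 6]. Indeed, for a small positive constant $F$ the solution is $u=0$, which does not satisfy (10).

Finally, uniqueness for $f>0$ also holds under the variant definition. Let $F=h(s)f(x)$ with $h(0)=\infty$, and let $u$ be a solution in the variant sense with $\beta(s)=s^\sigma$. Local integrability of $g$ gives $u>0$ a.e., so (10) is (S1). With $\eta_n$ as in Lemma 3, we have $\int_\Omega g\eta_n=\int_\Omega z\cdot\nabla\eta_n\le C$, so $g\in L^1(\Omega)$. Then (11) gives $u^\sigma(1+[z,\nu])=0$ on $\partial\Omega$, and Jensen's inequality gives (S3). Thus $u$ is a solution in the sense of Section 1, and Theorem 2(c) applies.
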